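\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Dhat}{\widehat{\mathcal D}}

\title{Complete control of resonant triads and pattern stabilization\\ in multi-frequency forced Faraday waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We investigate how far the nonlinear interactions of Faraday waves can be prescribed by a spatially uniform, time-periodic vibration. For weak viscosity and generic surface tension, we show that any finite set of wave numbers can be made critical simultaneously, with all others damped, and that all of the resonant triad coefficients coupling them can be chosen independently. This holds both for the Navier--Stokes equations on a deep layer and for the Zhang--Vi\~nals equations. For the latter, on periodic domains, we deduce three results about the full nonlinear problem. Every superlattice pattern of SL-I type can be made asymptotically stable, and the forcing can select either the superhexagon or the supertriangle. Any continuous surface shape is approximated, up to a small vertical scale, by a stable time-periodic wave. Any finite-dimensional vector field is approximated by the dynamics on an attracting invariant manifold. The key step is to drive each triad at several of its sum and difference frequencies at once.
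\end{abstract}

\section{Introduction}

A fluid layer that is shaken vertically develops standing waves once the shaking overcomes viscous damping. Since the waveform of the acceleration is at the disposal of the experimenter, this pattern-forming system has infinitely many control parameters. Two frequency components $m\omega$ and $n\omega$ already suffice to produce quasipatterns \cite{ef} and superlattice patterns \cite{kpg}.

The SL-I superlattice patterns of \cite{kpg} consist of two hexagonal sets of critical modes, rotated relative to one another. They come in two varieties, superhexagons and supertriangles, which differ in the phases of these modes. Cubic amplitude equations cannot distinguish the two, and leave both at best neutrally stable \cite{dss,sp}.

Explanations of these patterns rest on resonant triads. Silber, Topaz and Skeldon \cite{sts} showed that a weakly damped mode can alter the cubic cross-coupling coefficient $B(\theta)$ of two critical modes. Topaz and Silber \cite{ts} singled out the modes at the sum and difference frequencies. Working with the Zhang--Vi\~nals equations \cite{zv}, they computed their effect analytically in one dimension and numerically in two. They found that the difference frequency resonance can stabilize an SL-I pattern, although their calculation could not tell which variety.

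Porter and Silber \cite{ps} used weakly broken symmetries to determine the scaling and signs of triad coefficients at the bicritical point. The closest predecessors of our work are the papers of Porter, Topaz and Silber \cite{pts,tps}. These tabulate the leading contribution of a damped mode to $B(\theta)$ for arbitrary forcing, and show that it is amplified by forcing that mode parametrically. Their approach has been applied to a model equation \cite{rs} and compared with numerically computed Navier--Stokes coefficients \cite{skp,sr}. Triads on two circles are also known to generate chaos \cite{rss,prb}. In these studies the triads join two circles of wave vectors at a time, and conclusions about stability come from truncated amplitude equations or from simulation.

In this paper we treat any number of circles and triads of every shape. We prove that, for weak damping, the growth rates and quadratic coefficients obey no constraint other than Euclidean symmetry (Theorem~\ref{th:main}). The design of a pattern then reduces to the design of a quadratic ordinary differential equation, and no cubic or higher coefficient need be computed. In this way we stabilize either variety of every SL-I pattern (Theorem~\ref{th:sl}), and obtain arbitrary shapes and arbitrary dynamics (Theorem~\ref{th:any}). Theorem~\ref{th:main} covers the Navier--Stokes and Zhang--Vi\~nals equations. Theorems~\ref{th:sl} and~\ref{th:any} are proved for the Zhang--Vi\~nals equations; for the Navier--Stokes equations we claim them only at the level of the standing wave equations.

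Realizing vector fields on center manifolds is a method of Pol\'a\v cik \cite{pol}. Vakulenko \cite{vak} applied it to convection, by way of fast--slow quadratic systems and spatially varying heat sources. The use of quadratic terms as gates in a circuit also appears in \cite{tao}. Prescribed shapes have been produced on water as transients, using arrays of wavemakers \cite{kan}. Here the only input is one scalar function of time, and the shape is an attractor.

Section~\ref{sec:back} introduces the standing wave equations and the forcing frequencies. Section~\ref{sec:pert} contains the perturbation analysis, with error estimates. The theorems are stated and proved in section~\ref{sec:res}, and section~\ref{sec:conc} discusses their scope. Three supporting calculations are placed in appendices.

\section{Background}\label{sec:back}

\subsection{Resonant triads and standing wave equations}

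Fix distinct wave numbers $q_1,\dots,q_J>0$. A \emph{triad} is an unordered triple of these numbers, repetition allowed, that are the lengths $k_1,k_2,k_3$ of vectors satisfying $\vec k_1+\vec k_2+\vec k_3=0$. Collinear triads are included.

Suppose that the $q_j$ are all nearly critical, and restrict wave vectors to a lattice $\mathcal L$. Let $Z_{\vec k}=\overline{Z}_{-\vec k}$ be the amplitude of the standing wave at a lattice vector on one of the circles $k=q_j$. To quadratic order,
\begin{equation}\label{eq:net}
\dot Z_{\vec k}=\mu(k)Z_{\vec k}+\frac12\sum_{\vec k_1+\vec k_2=\vec k}\alpha(k;k_1,k_2)\,Z_{\vec k_1}Z_{\vec k_2}.
\end{equation}
By Euclidean symmetry the coefficients are real and depend only on lengths. We write $\mu_j=\mu(q_j)$. Since $\alpha(k;k_1,k_2)=\alpha(k;k_2,k_1)$, a triad carries three, two or one coefficients, according to its number of distinct sides.

We call any system of the form \eqref{eq:net} a \emph{network}. Multiplying all amplitudes on one circle by a positive constant turns a network into another network. Hence modes that play only an auxiliary role can always be made as small as we please relative to the others.

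\subsection{Determination of the forcing frequencies}\label{sec:freq}

We scale gravity and density to one, so that the inviscid dispersion relation is
\[
\Omega^2(k)=k+\Gamma k^3,
\]
where $\Gamma>0$ measures surface tension. Put $\Omega_j=\Omega(q_j)$.

Give the waves of a triad signed frequencies $\nu_i=\pm\Omega(k_i)$. They are coupled resonantly by forcing at the frequency
\[
S=\nu_1+\nu_2+\nu_3 .
\]
We will find that one such component contributes to the coefficients of the triad in the fixed proportions $k_1/\nu_1:k_2/\nu_2:k_3/\nu_3$. For $k_1=k_2$ this is the Hamiltonian constraint of \cite{pts,tps}. The proportions depend on the signs, however, so the constraint disappears when several components are superposed. We use the following sign patterns:
\begin{equation}\label{eq:signs}
\begin{array}{ll}
k_1,k_2,k_3\text{ distinct}:&(-,+,+),\ (+,-,+),\ (+,+,-);\\
k_1=k_2\ne k_3:&(+,+,+),\ (+,+,-);\\
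k_1=k_2=k_3:&(+,+,+).
\end{array}
\end{equation}
There is then one \emph{coupling frequency} $S$ for each coefficient $\alpha$.

The strength of the coupling involves the geometric factor $e_1=1+\vec k_2\cdot\vec k_3/(k_2k_3)$ and its cyclic analogues. Thus $1-e_i$ is the cosine of the interior angle opposite the side $k_i$. Define
\begin{equation}\label{eq:W}
W_S=\frac1S\sum_{i=1}^3\frac{k_iV_i}{2\nu_i-S},\qquad
V_1=(\nu_2+\nu_3)(e_2\nu_3+e_3\nu_2)-e_1\nu_2\nu_3,
\end{equation}
with $V_2,V_3$ obtained by cyclic permutation. We call $\Gamma$ \emph{admissible} if $\Omega_1,\dots,\Omega_J$ are rationally independent and every $W_S$ is nonzero.

\begin{lemma}\label{lem:gen}
For given $q_1,\dots,q_J$, all but countably many $\Gamma>0$ are admissible.
\end{lemma}

The proof is in Appendix~\ref{app:gen}. A lattice has only countably many finite sets of wave numbers, so all but countably many $\Gamma$ are admissible for all of them at once.

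From now on $\Gamma$ is admissible. The numbers $\pm2\Omega_j$ and $\pm S$ are then distinct and nonzero. Moreover, the signed frequencies of a triad can sum to one of these numbers only if the signs, up to an overall change, are listed in \eqref{eq:signs}.

\section{Perturbation analysis for weak damping and forcing}\label{sec:pert}

\subsection{The hydrodynamic equations}

Let $h(\vec x,t)$, $\vec x\in\mathbb R^2$, be the surface height of an infinitely deep layer. The effective gravity is $1-f(t)$ and the kinematic viscosity is $\gamma/2$. The Navier--Stokes problem is written out in Appendix~\ref{app:ns}. The Zhang--Vi\~nals equations \cite{zv} for $h$ and the surface potential $\Phi$ are
\begin{equation}\label{eq:zv}
(\partial_t-\gamma\nabla^2)h-\Dhat\Phi=\mathcal F,\qquad
(\partial_t-\gamma\nabla^2)\Phi+(1-f-\Gamma\nabla^2)h=\mathcal G,
\end{equation}
where $\Dhat$ is the Fourier multiplier $|\vec k|$ and
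\begin{align*}
\mathcal F={}&-\nabla\cdot(h\nabla\Phi)-\Dhat(h\Dhat\Phi)+\tfrac12\nabla^2(h^2\Dhat\Phi)
+\Dhat\{h\Dhat(h\Dhat\Phi)+\tfrac12h^2\nabla^2\Phi\},\\
\mathcal G={}&\tfrac12(\Dhat\Phi)^2-\tfrac12|\nabla\Phi|^2-(\Dhat\Phi)\{h\nabla^2\Phi+\Dhat(h\Dhat\Phi)\}
-\tfrac12\Gamma\nabla\cdot(|\nabla h|^2\nabla h).
\end{align*}

Through second order in the wave amplitude, both problems reduce to a scalar equation for the Fourier modes of $h$:
\begin{equation}\label{eq:scalar}
D(k,\partial_t)h_{\vec k}-kf\,h_{\vec k}=\frac k2\sum_{\vec k_1+\vec k_2=\vec k}V[h_{\vec k_1},h_{\vec k_2}].
\end{equation}
Here $V$ is bilinear, with $V[e^{s_1t},e^{s_2t}]=V(s_1,s_2)e^{(s_1+s_2)t}$. We put $\vec k_3=-\vec k$ and $\delta=\gamma k^2$.

For \eqref{eq:zv}, apply $\partial_t+\delta$ to the first equation and use the second. The nonlinear term becomes $(\partial_t+\delta)\mathcal F+k\mathcal G$. In it we may substitute $\Phi_{\vec k_i}=\tilde s_ih_{\vec k_i}/k_i$, where $\tilde s_i=s_i+\gamma k_i^2$. This gives
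\[
D=(s+\delta)^2+\Omega^2,\qquad V=e_3\tilde s_1\tilde s_2-(s_1+s_2+\delta)(e_1\tilde s_2+e_2\tilde s_1).
\]
For the Navier--Stokes equations $D$ is the classical viscous dispersion function (cf.\ \cite{kt,cv}),
\begin{equation}\label{eq:D}
D=s^2+s\delta\varphi+\Omega^2,\qquad \varphi=\frac{2\sigma}{1+\sigma},\qquad \sigma=\sqrt{1+2s/\delta},
\end{equation}
and $V$ is derived in Appendix~\ref{app:ns}.

We need only two properties of $V$, which hold for both models. For a fixed triad and imaginary $s_1,s_2$,
\begin{gather}
|V(s_1,s_2)|\le \text{const}\,(1+|s_1|+|s_2|)^2\quad\text{uniformly for }0<\gamma\le1,\label{eq:V1}\\
V(s_1,s_2)\to e_1s_2s_3+e_2s_1s_3+e_3s_1s_2\quad\text{as }\gamma\to0,\label{eq:V2}
\end{gather}
where $s_3=-s_1-s_2$. The limit is locally uniform where $s_1s_2s_3\neq0$.

We also need a lower bound on $D$:
\begin{equation}\label{eq:Dlow}
|D|\ge\delta|s|\quad\text{and}\quad |D|\ge\min(\delta\Omega/2,\ \Omega^2/8)\qquad\text{for }\re s\ge0 .
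\end{equation}
Indeed $\re\sigma\ge1$, so $\re\varphi\ge1$ and $|\varphi|\le2$. Hence $\re(D/s)\ge\delta$, which is the first bound. It implies the second unless $|s|\le\min(\Omega/2,\Omega^2/8\delta)$, and in that case $|D|\ge\Omega^2/2$. The Zhang--Vi\~nals symbol has the form \eqref{eq:D} with $\varphi=2$ and a larger $\Omega^2$, so it also satisfies \eqref{eq:Dlow}.

\subsection{Outline of the calculation}

Choose \emph{tuning frequencies} $\xi_1,\dots,\xi_J>0$ such that the $2J$ numbers $\Omega_j,\xi_l$ are rationally independent. Our forcing is $f=\gamma F$, where
\begin{equation}\label{eq:F}
F(t)=-\sum_jP_j\sin 2w_jt+\sum_lb_l\sin\xi_l't+\sum_SC_S\sin S't .
\end{equation}
The numbers $w_j$ and $\xi'_l$ are integer multiples of
\[
\omega=\gamma^3,
\]
and $S'$ is obtained from $S$ by replacing each $\Omega_j$ by $w_j$. Thus $f$ has period $T=2\pi/\omega$. We take $\xi_l'$ to be the multiple nearest to $\xi_l$. The choice of $w_j=\Omega_j+O(\gamma^{3/2})$ is made in section~\ref{sec:par}.

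The \emph{pump} amplitudes $P_j$ will set the growth rates. The $b_l$ will place the tips of the instability tongues exactly at the $q_j$, and the $C_S$ will set the quadratic coefficients.

The parameter vector $u=(P,b,C)$ ranges over a small closed ball $U$, independent of $\gamma$, centered at
\[
u_0:\qquad P_j=4q_j\Omega_j,\quad b_l=b_0>0,\quad C_S=0 .
\]
Each of the frequencies $\xi_l$ and $|S|$ equals $2\Omega(k)$ for one $k>0$. We take $b_0$ and $U$ so small that the corresponding amplitude is at most $2k\Omega(k)$ in modulus.

Write $F=\sum_\vartheta F_\vartheta e^{i\vartheta t}$. A Floquet solution $e^{\lambda t}\sum_{\nu\in\omega\mathbb Z}h_\nu e^{i\nu t}$ of the linear problem satisfies
\begin{equation}\label{eq:hill}
D(k,\lambda+i\nu)\,h_\nu=\gamma k\sum_\vartheta F_\vartheta h_{\nu-\vartheta}.
\end{equation}
Fix $r>0$ such that every nontrivial integer combination of the $\Omega_j,\xi_l$, with coefficients whose moduli sum to at most $40$, exceeds $10r$ in modulus. For small $\gamma$ the same is true of the $w_j,\xi_l'$. All limits below are taken as $\gamma\to0$ and are uniform for $u\in U$.

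\subsection{No resonance}\label{sec:nores}

We first show that there is a constant $R$ such that, for small $\gamma$, a solution of \eqref{eq:hill} with $\re\lambda\ge0$ must have
\begin{equation}\label{eq:loc}
|k-q_j|\le R\gamma\ \text{ for some }j,\qquad \re\lambda\le R\gamma .
\end{equation}
Normalize the solution so that its largest coefficient is $h_\nu=1$, and put $s=\lambda+i\nu$. Then $|D(k,s)|\le\gamma k\sum|F_\vartheta|$.

\emph{Short waves.} By \eqref{eq:Dlow} and $\Omega^2\ge k$, we have $1\le\max(2/k\Omega,\,8\gamma)\sum|F_\vartheta|$. For small $\gamma$ this excludes all $k$ above a fixed $k_+$.

\emph{Long waves.} For $k$ below a small fixed $k_-$, we have $s=O(\sqrt k)$ and so $|s|<r$. If $\vartheta$ is a nonzero sum of one or two forcing frequencies, then $D(k,s-i\vartheta)$ is bounded away from zero, and $h_{\nu-\vartheta}=O(\gamma k)$. Substituting \eqref{eq:hill} into itself gives
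\[
D(k,s)-\gamma^2k^2\sum_\vartheta\frac{|F_\vartheta|^2}{D(k,s-i\vartheta)}=O(\gamma^3k^3).
\]
Since $D(k,s-i\vartheta)=-\vartheta^2+O(|s|+k)$, it follows that
\[
D(k,s)+\gamma^2k^2\sum_\vartheta|F_\vartheta|^2/\vartheta^2=O\big(\gamma^2k^2(|s|+k)\big).
\]
The left side is $D$ with $\Omega^2$ increased. By \eqref{eq:Dlow} its modulus is at least $\gamma k^2\max(|s|,\sqrt k/2)$. This is impossible for small $\gamma$.

\emph{Intermediate waves.} Take any sequence of solutions with $\gamma\to0$ and $k\to k_*\in[k_-,k_+]$. Since $D(k,s)=O(\gamma)$, we may assume after conjugation that $s=i\Omega(k)+\gamma\zeta$, with $\zeta$ bounded and $\re\zeta\ge0$. Then
\[
D(k,s)=2i\gamma\Omega(\zeta+k^2)+o(\gamma).
\]
A neighbor $h_{\nu-\vartheta}$ is $O(\gamma)$ unless $\vartheta\to2\Omega(k_*)$, and at most one forcing frequency does this. By \eqref{eq:hill} there must be one, and
\[
2k\Omega\le|F_\vartheta|\,|h_{\nu-\vartheta}|+o(1).
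\]
Tuning and coupling components have $|F_\vartheta|\le k_*\Omega(k_*)$. Hence $\vartheta=2w_j$ and $k_*=q_j$ for some $j$. Also $|h_{\nu-\vartheta}|$ is bounded below, so $D(k,s-2iw_j)=O(\gamma)$ and $\Omega(k)-w_j=O(\gamma)$. Thus $(k-q_j)/\gamma$ and $\re\lambda/\gamma$ are bounded along every such sequence, which proves \eqref{eq:loc}.

\subsection{Parametric resonance}\label{sec:par}

Fix $j$ and drop it from the notation. Let $k=q+\gamma\kappa$ with $|\kappa|\le R$, and let
\begin{equation}\label{eq:strip}
-\gamma q^2/4\le\re\lambda\le2R\gamma .
\end{equation}
This strip avoids the branch point in \eqref{eq:D}. Exponents are defined modulo $i\omega$, so we take $|\im\lambda|\le\omega/2$.

\emph{Reduction to a $2\times2$ matrix.} Call $\nu$ resonant if $\nu=\pm w+l\omega$ with $|l\omega|<r$. At all other $\nu$ the symbol $D$ is bounded away from zero, so those coefficients can be eliminated from \eqref{eq:hill} by a Neumann series in $\gamma F$. The series converges, uniformly in $\omega$, both in the supremum norm and in the norm
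\begin{equation}\label{eq:norm}
\|h\|=\sum_\nu(1+|\nu|)^2|h_\nu| .
\end{equation}
By the choice of $r$, terms with fewer than ten factors of $F$ cannot change $l$. The pairs $\vec h_l=(h_{w+l\omega},h_{-w+l\omega})$ therefore satisfy
\begin{equation}\label{eq:blocks}
E(\lambda+il\omega,k)\,\vec h_l+(\mathcal R\vec h)_l=0,\qquad\|\mathcal R\|=O(\gamma^{10}).
\end{equation}
The matrix $E$ collects those terms. It is a polynomial in $u$, with entries
\begin{equation}\label{eq:E}
\begin{aligned}
E_{\pm\pm}&=D(k,\lambda\pm iw)-\gamma^2k^2\sum_{\vartheta\ne\pm2w}\frac{F_\vartheta F_{-\vartheta}}{D(k,\lambda\pm iw-i\vartheta)}+O(\gamma^3),\\
E_{\pm\mp}&=\mp\tfrac i2\gamma kP+O(\gamma^2).
\end{aligned}
\end{equation}
These expansions hold for $k$ in a fixed complex neighborhood of $q$, so they may be differentiated in $k$. For both models $D=s^2+2\delta s+\Omega^2+O(\gamma^{3/2})$ near $s=\pm iw$. Hence, locally uniformly in complex $\ell$ and $\kappa$,
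\begin{equation}\label{eq:det}
\frac{\det E(\gamma\ell,q+\gamma\kappa)}{4\Omega^2\gamma^2}\to(\ell+q^2)^2+\Omega'^2\kappa^2-\Big(\frac{qP}{4\Omega}\Big)^2 ,
\end{equation}
where $\Omega$ and its derivative $\Omega'$ are evaluated at $q$. When $|\im\lambda|$ lies between a large multiple of $\gamma$ and $2r$, the diagonal dominates and $E^{-1}=O(1/|\lambda|)$.

\emph{The critical exponent.} Fix a small $\kappa_0>0$. Shrink $U$ so that the limit in \eqref{eq:det} has no zero with $\re\ell\ge0$ for $|\kappa|\ge\kappa_0$. For such $\kappa$ and $\re\lambda\geq0$, every block in \eqref{eq:blocks} has inverse $O(1/\gamma)$, and there is no nontrivial solution.

For $|\kappa|\le\kappa_0$, Hurwitz's theorem shows that $\det E$ has exactly one zero $\lambda_0(k)$ satisfying \eqref{eq:strip} and $|\im\lambda|\le 2r$. It is simple, it is real by conjugation symmetry, and
\begin{equation}\label{eq:root}
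\lambda_0/\gamma\to-q^2+\sqrt{(qP/4\Omega)^2-\Omega'^2\kappa^2}
\end{equation}
together with its $\kappa$-derivatives. Moreover $E^{-1}=O(1/|\lambda-\lambda_0|)$.

The blocks with $l\ne0$ thus have inverses $O(1/\omega)=O(\gamma^{-3})$. Eliminating them gives $(\vec h_l)_{l\neq0}=O(\gamma^7)|\vec h_0|$, and leaves an exact equation
\[
\widehat E(\lambda,k)\vec h_0=0,\qquad \widehat E=E+O(\gamma^{10}).
\]
These bounds persist under complex changes of $\lambda,k,u$ by a small multiple of $\gamma^3$. By Cauchy's estimates, the first two derivatives of $\widehat E-E$ are $O(\gamma^4)$. Rouch\'e's theorem now shows that $d=\det\widehat E$ has exactly one zero $\lambda=\Lambda(k)$, which is simple and real. By \eqref{eq:root}, $\Lambda$ is strictly concave in $k$.

\emph{The tip of the tongue.} The function $\Lambda$ has maximum $\mu$ at $k=q$ precisely when
\begin{equation}\label{eq:tip}
d(\mu,q)=\partial_kd(\mu,q)=0 .
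\end{equation}
Since $\re D(q,iw)=\Omega^2-w^2+O(\gamma^{3/2})$, for any constant $x$ we can choose $w\in\omega\mathbb Z$ with
\[
\re D(q,iw)=\gamma^2x+O(\gamma^3),\qquad w=\Omega+O(\gamma^{3/2}).
\]
For real arguments $d=|\widehat E_{++}|^2-|\widehat E_{+-}|^2$. At $(\lambda,k)=(0,q)$, equation \eqref{eq:E} gives
\begin{gather*}
\gamma^{-2}\re\widehat E_{++}\to x-X(u),\qquad \partial_k\re\widehat E_{++}\to2\Omega\Omega',\\
\gamma^{-1}\im\widehat E_{++}\to2q^2\Omega,\qquad \gamma^{-1}\partial_k\im\widehat E_{++}\to4q\Omega .
\end{gather*}
Here
\[
X(u)=q^2\sum_{\vartheta\ne2\Omega}\frac{|F_\vartheta|^2}{\vartheta(2\Omega-\vartheta)},
\]
with the forcing frequencies at their limiting values. Consequently
\begin{equation}\label{eq:lim}
\frac{d(0,q)}{\gamma^2}\to4q^4\Omega^2-\frac{q^2P^2}4,\qquad
\frac{\partial_kd(0,q)}{\gamma^2}\to4\Omega\Omega'\big(x-X(u)\big)+16q^3\Omega^2-\frac{qP^2}2 .
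\end{equation}
The convergence is in $C^1(U)$, because $E$ is a polynomial in $u$ of bounded degree. The first limit vanishes at $u_0$. We fix $x$, and with it $w$, so that the second does too.

Finally, restoring the index $j$, we have
\begin{equation}\label{eq:cauchy}
\frac{\partial X_j}{\partial b_l}(u_0)=\frac{q_j^2b_0}{4\Omega_j^2-\xi_l^2}.
\end{equation}
Up to row factors this is a Cauchy matrix, so it is invertible.

\subsection{Sum and difference frequency resonances}\label{sec:sum}

Suppose that $\Lambda_j(q_j)=0$ for all $j$. Let $p_j(t)$ be the periodic solution of the linear problem at $q_j$, normalized by $p_j(0)=1$. Let $p_j^*$ be the periodic solution of the adjoint equation $D(q_j,-\partial_t)p^*=q_jfp^*$.

Insert $h_{\vec k}=Z_{\vec k}p+O(|Z|^2)$ into \eqref{eq:scalar}, with $\dot Z=O(|Z|^2)$. Number the three waves of a triad $1,2,3$, and let brackets denote a time average. The solvability condition at second order is
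\begin{equation}\label{eq:solv}
\alpha(k_3;k_1,k_2)=k_3\,\frac{\langle p_3^*\,V[p_1,p_2]\rangle}{\langle p_3^*\,(\partial_sD)(k_3,\partial_t)p_3\rangle}.
\end{equation}

The functions $p$ and $p^*$ are recovered, by the eliminations of section~\ref{sec:par} and their transposes, from the right and left null vectors
\begin{equation}\label{eq:null}
(-\widehat E_{+-},\widehat E_{++}),\qquad(\widehat E_{-+},-\widehat E_{++})
\end{equation}
of $\widehat E(0,q)$. These vectors are defined even when $d\ne0$, and we use them to extend \eqref{eq:solv} to a function $\alpha(u)$ on all of $U$. For $P_j=4q_j\Omega_j$ their directions tend to $(1,1)$ and $(1,-1)$. In that case we may take
\[
p_j=\cos w_jt+o(1),\qquad p_j^*=\sin w_jt+o(1),
\]
and the denominator of \eqref{eq:solv} tends to $-\Omega(k_3)$.

In the norm \eqref{eq:norm}, each of $p_1,p_2,p_3^*$ consists of two carriers at the frequencies $\pm w$, sidebands of order $\gamma$, and a remainder $O(\gamma^2)$. The forcing component at $-S'$ acts on the carrier with limiting frequency $\nu_i$ to give a sideband with limiting frequency $\nu_i-S$. By \eqref{eq:hill}, its amplitude relative to the carrier is
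\begin{equation}\label{eq:side}
\frac{\gamma k_iF_{-S'}}{\nu_i^2-(\nu_i-S)^2}+o(\gamma)=\frac{\gamma k_iF_{-S'}}{S(2\nu_i-S)}+o(\gamma).
\end{equation}
This applies to the adjoint as well, since the inviscid symbol is even.

By \eqref{eq:V1}, the numerator of \eqref{eq:solv} is a trilinear form that is bounded in the norm \eqref{eq:norm} uniformly in $\gamma$. Three carriers contribute exactly zero, since their frequencies cannot cancel. Up to $O(\gamma^2)$, it therefore suffices to take two carriers and one sideband. By section~\ref{sec:freq}, such a product has nonzero average only if the sideband is produced by a coupling frequency of this same triad.

For a given $S$ the sideband may belong to any of the three waves. If it belongs to wave $i$, the limit \eqref{eq:V2} equals $V_i$; none of the three frequencies involved is zero. Summing over $i$ with the weights \eqref{eq:side} gives $\gamma F_{-S'}W_S+o(\gamma)$.

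The carriers supply the factor $\frac12\cdot\frac12\cdot\sgn(\nu_3)/2i$, and $F_{-S'}=-C_S/2i$. The opposite sign pattern contributes an equal amount. The numerator is therefore $\frac\gamma8\sum_S\sgn(\nu_3)W_SC_S+o(\gamma)$, and
\begin{equation}\label{eq:alpha}
\frac{\alpha(k_3;k_1,k_2)}{\gamma}\to-\frac{k_3}{8\Omega(k_3)}\sum_S\sgn(\nu_3)\,W_S\,C_S .
\end{equation}
The sum runs over the coupling frequencies of the triad, and any of its waves may be labelled $3$.

For other values of $P$ only the carrier amplitudes change, so the limit remains linear in $C$. The convergence is again in $C^1(U)$. Indeed, with $\mathcal R$ omitted, the expansions are analytic in $u$ and valid on a fixed complex neighborhood of $U$. Restoring $\mathcal R$ changes $\alpha$ by $O(\gamma^7)$ on complex neighborhoods of size proportional to $\gamma^3$.

As a check, take the collinear triad $(1,1,2)$, for which $e_1=e_2=0$ and $e_3=2$. With $\nu_1=\nu_2=m/2$ and $\nu_3=n-m$, formula \eqref{eq:W} gives
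\[
W_S=-\frac{m(m^2-4mn+2n^2)}{n(n-m)(n-2m)} .
\]
The one-dimensional difference frequency coefficient $r_1$ in the appendix of \cite{ts} has modulus $|f_nW_S|/2m$, as it should.

\section{Results}\label{sec:res}

\subsection{Linear and quadratic coefficients}

\begin{theorem}\label{th:main}
Let $q_1,\dots,q_J$ be distinct positive wave numbers and let $\Gamma$ be admissible. Consider either the Navier--Stokes or the Zhang--Vi\~nals equations. For every sufficiently small $\gamma>0$ there is a family of $T$-periodic forcings \eqref{eq:F}, depending smoothly on the full list of coefficients $(\mu,\alpha)$ in a neighborhood of zero, with the following properties.
\begin{enumerate}
\item[(i)] Near each $q_j$ there is a simple real Floquet exponent $\Lambda_j(k)$, with strict maximum $\mu_j$ at $k=q_j$. No other exponent, at any $k>0$, has nonnegative real part.
\item[(ii)] At $\mu=0$ the quadratic coefficients of the standing wave equations are exactly $\alpha$.
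\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:lim} and \eqref{eq:alpha}, the map
\[
\Psi_\gamma(u)=\big(\gamma^{-2}d_j(0,q_j),\ \gamma^{-2}\partial_kd_j(0,q_j),\ \gamma^{-1}\alpha(u)\big)
\]
converges in $C^1(U)$ to a map $\Psi_0$ with $\Psi_0(u_0)=0$. We check that its derivative at $u_0$ is invertible.

The first group of components depends only on $P$, and its derivative is diagonal and invertible. The derivative of the third group at $u_0$ involves only $C$, and has one block for each triad. Since $W_S\ne0$, that block equals, up to nonzero row and column factors, one of the invertible matrices
\[
\begin{pmatrix}-1&1&1\\1&-1&1\\1&1&-1\end{pmatrix},\qquad
\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad(1).
\]
The derivative of the second group with respect to $b$ is invertible by \eqref{eq:cauchy}.

For small $\gamma$, therefore, $\Psi_\gamma$ has a nondegenerate zero near $u_0$. Fix such a $\gamma$. The implicit function theorem gives a smooth solution $u(\mu,\alpha)\in U$ of the equations \eqref{eq:tip} and $\alpha(u)=\alpha$. Property (i) follows from sections~\ref{sec:nores} and~\ref{sec:par}, and (ii) from \eqref{eq:solv}.
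\end{proof}

\subsection{Nonlinear results}

The smallness of $(\mu,\alpha)$ in Theorem~\ref{th:main} is removed by scaling. Let $\dot Z=\mathcal N(Z)$ be any network, with coefficients $(\hat\mu,\hat\alpha)$. Take $\alpha=\beta\hat\alpha$ with $\beta>0$ small and fixed, and take $\mu=\eta\hat\mu$.

Consider \eqref{eq:zv} with wave vectors in $\mathcal L$ and zero mean height. By Appendix~\ref{app:cm}, its period map has an attracting center manifold. As coordinates on it we use the Fourier coefficients of $h$ on the circles $q_j$, written as $(\eta/\beta)Z_{\vec k}$. The rest of $h$ is $O(\eta^2)$. By Theorem~\ref{th:main} the period map is
\begin{equation}\label{eq:map}
Z\mapsto Z+\eta T\,\big[\mathcal N(Z)+O(\eta)\big].
\end{equation}
It commutes with translations and with the point symmetries of $\mathcal L$. The error is $O(\eta)$ in $C^1$ on bounded sets, also as a function of $\hat\alpha$. Here $\gamma$ is fixed and $\eta\to0$, so all cubic and higher terms are negligible, whatever their coefficients.

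Below, \emph{stable} means asymptotically stable modulo translations, against all small perturbations that have wave vectors in $\mathcal L$ and preserve the mean height. Suppose that an equilibrium of $\mathcal N$ has two zero eigenvalues due to translations, and that all its other eigenvalues lie in the open left half plane. If it continues to a fixed point of \eqref{eq:map}, that fixed point has two translational multipliers and all others inside the unit circle. It is then a stable $T$-periodic solution of \eqref{eq:zv}.

\subsubsection{Superlattice patterns}

Identify wave vectors with complex numbers and scale the critical wave number to one. Let $H$ be the set of sixth roots of unity, and let $H'=e^{i\theta}H$ with $0<\theta<\pi/3$. The two hexagons lie in a common lattice exactly when
\begin{equation}\label{eq:eis}
Ne^{i\theta}=n_1+n_2e^{i\pi/3}
\end{equation}
for positive integers $N,n_1,n_2$, where $n_1$ and $n_2$ may be taken coprime. These are the SL-I angles. The angle $\theta\approx21.8^\circ$ observed in \cite{kpg} has $(n_1,n_2,N)=(5,3,7)$.

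We record two arithmetic facts. First, $N^2=n_1^2+n_1n_2+n_2^2=(n_1-n_2)^2+3n_1n_2$. Hence $n_1,n_2<N$, and neither $N$ nor $n_1-n_2$ is divisible by $3$. (Otherwise both would be, and then so would $n_1$ and $n_2$.) Second, the only roots of unity in $\mathbb Q(\sqrt{-3})$ are the elements of $H$. Hence no nonzero multiple of $\theta$ is a multiple of $\pi/3$.

Consider the planforms
\[
h_{\vec y}(\vec x)=\sum_{K\in H}e^{iK\cdot\vec x}+\sum_{K\in H'}e^{iK\cdot(\vec x+\vec y)} .
\]
The superhexagon has $\vec y=0$. The supertriangle has $\vec y=\vec y_*$, where $K\cdot\vec y_*\equiv\pm2\pi/3\pmod{2\pi}$ with signs alternating around $H'$. Both are invariant under rotation by $2\pi/3$.

\begin{theorem}\label{th:sl}
Let $\theta$ be any SL-I angle and let $\mathcal L$ be any hexagonal lattice containing $H\cup H'$. For all but countably many $\Gamma$ and all sufficiently small $\gamma$, the following holds. Given $\epsilon>0$, there is a periodic forcing under which the flat surface is unstable only in a narrow band about $k=1$, and \eqref{eq:zv} has two $T$-periodic solutions with three-fold symmetry satisfying
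\[
\sup_{\vec x}|A^{-1}h(\vec x,0)-h_{\vec y}(\vec x)|<\epsilon,\qquad \vec y=0\ \text{and}\ \vec y=\vec y_*\ \text{respectively},
\]
for some $A>0$. One solution is stable and the other is unstable, and either may be chosen to be the stable one.
\end{theorem}

\begin{proof}
\emph{Competing modes.} The lattice may contain unit vectors $K$ outside $H\cup H'$. The angle between such a $K$ and at least one of the two hexagons differs from $0,\pm\theta$ modulo $\pi/3$. Indeed, this fails for $H$ only if $K\in e^{-i\theta}H$, and the angle to $H'$ is then $2\theta$. Let $K'$ be a nearest vector of that hexagon, and let $\mathcal E$ be the finite set of distances $|K-K'|<1$ so obtained. No two vectors of $H\cup H'$ are at a distance in $\mathcal E$.

\emph{The network.} We use the circles of radii $1,2,\dots,N$ and those with radii in $\mathcal E$. For unit vectors $K$, with $K^\pm=e^{\pm i\pi/3}K$, let
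\[
\dot Z_K=2Z_K+Z_{K^+}Z_{K^-}-Z_{2K}\overline Z_K-\sum_{K'}Z_{K-K'}Z_{K'}+c\,Z_{NK}\overline Z_{(N-1)K}.
\]
The sum is over unit vectors $K'$ with $|K-K'|\in\mathcal E$. On the other circles let $\dot Z_Q=\rho\,(I_Q-Z_Q)$, where
\[
I_Q=\begin{cases}
Z_{Q/j}\,Z_{(j-1)Q/j},&|Q|=j,\quad 2\le j<N,\\[2pt]
\sum Z_{Q_1}Z_{Q_2}\ \text{ over }Q_1+Q_2=Q,\ |Q_i|=n_i,&|Q|=N,\\[2pt]
Z_{K}Z_{K'}\ \text{ with }K+K'=Q,\ |K|=|K'|=1,&|Q|\in\mathcal E .
\end{cases}
\]
Amplitudes at points outside $\mathcal L$ are zero. Each term is specified by three lengths, so this is a network.

The auxiliary equations are triangular. Eliminating them gives $Z_{jK}=Z_K^j$ for $j<N$, and
\begin{equation}\label{eq:red}
\dot Z_K=\Big(2-|Z_K|^2-\sum_{K'}|Z_{K'}|^2\Big)Z_K+Z_{K^+}Z_{K^-}
+c\,\overline Z_K^{\,N-1}\sum Z_{K_1}^{n_1}Z_{K_2}^{n_2}.
\end{equation}
The last sum is over unit vectors with $n_1K_1+n_2K_2=NK$. By \eqref{eq:eis} these are $K_1=e^{\mp i\theta}K$, $K_2=e^{\pm i\pi/3}K_1$. If $K$ belongs to one of $H,H'$, then one of these pairs belongs to the other hexagon, and the second pair belongs to neither.

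The network has the same equilibria as \eqref{eq:red}. As $\rho\to\infty$, its eigenvalues either tend to those of \eqref{eq:red} or are asymptotic to $-\rho$. It therefore suffices to study \eqref{eq:red}.

\emph{Amplitudes.} For $c=0$ there is a four-dimensional torus of equilibria:
\[
Z_K=2e^{iK\cdot\vec x_1}\ \text{ on }H,\qquad Z_K=2e^{iK\cdot\vec x_2}\ \text{ on }H',\qquad Z_K=0\ \text{ otherwise}.
\]
The Jacobian there is symmetric. Each hexagon contributes the eigenvalues $-6,-12,-12$ from its amplitudes and $-6,0,0$ from its phases. Each competing mode has an eigenvalue at most $2-4=-2$. The torus is thus normally attracting.

\emph{Phases.} For small $c$ the torus persists. To first order in $c$, the flow on it is the orthogonal projection of the last term of \eqref{eq:red}. Put $\vec y=\vec x_2-\vec x_1$ and $c'=2^{n_1+n_2+N-2}c$. That term drives the phase of $Z_K$ at the rate $c'\sin(NK\cdot\vec y)$ on $H$, and at the rate $-c'\sin(NK\cdot\vec y)$ on $H'$. Since $\sum KK^{\mathsf T}=3I$ on each hexagon,
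\[
\dot{\vec y}=-\frac{c'}3\sum_{K\in H\cup H'}K\sin(NK\cdot\vec y)+O(c^2).
\]
At $\vec y=0$ the linearization is $-2Nc'I$.

At $\vec y_*$ we have $NK\cdot\vec y_*\equiv\pm2\pi N/3$ on $H'$, and $NK\cdot\vec y_*\equiv\pm2\pi(n_1-n_2)/3$ on $H$. All the cosines therefore equal $-\frac12$, and the linearization is $+Nc'I$. So $c>0$ stabilizes the superhexagon and destabilizes the supertriangle, while $c<0$ does the reverse.

\emph{Persistence.} No nonzero tangent vector to the torus at either state is fixed by rotation through $2\pi/3$. The Jacobian is thus invertible on the subspace of states with three-fold symmetry. By the implicit function theorem in that subspace, both states continue to equilibria for small $c$, and then to fixed points of \eqref{eq:map}. We choose, in order, $c$ small, $\rho$ large, a rescaling that makes the auxiliary amplitudes small, and $\eta$ small.
\end{proof}

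\subsubsection{Arbitrary patterns and arbitrary dynamics}

Call $\mathcal L$ \emph{generic} if lattice vectors of equal length are always equal or opposite. This holds whenever the three entries of its Gram matrix are rationally independent. On such a lattice, a term $Z_{\vec k_1}Z_{\vec k_2}$ may be placed in the equation for $Z_{\vec k_1+\vec k_2}$ with any real coefficient, and no other term except its conjugate is affected.

Let $\mathcal K=-\mathcal K$ be a finite set of nonzero lattice vectors. For $z=(z_{\vec k})_{\vec k\in\mathcal K}$ with $z_{-\vec k}=\bar z_{\vec k}$, write $h_z=\sum z_{\vec k}e^{i\vec k\cdot\vec x}$.

\begin{theorem}\label{th:any}
Let $\mathcal L$ be generic. For all but countably many $\Gamma$, the following holds for every $\mathcal K$ and every $\epsilon>0$.
\begin{enumerate}
\item[(a)] Let $z^*$ be given. For all sufficiently small $\gamma$ there is a periodic forcing for which \eqref{eq:zv} has a stable $T$-periodic solution with $\sup|A^{-1}h(\cdot,0)-h_{z^*}|<\epsilon$ for some $A>0$.
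\item[(b)] Let $\mathcal X$ be a $C^1$ vector field on a closed ball in $z$-space, pointing strictly inward on the boundary. For all sufficiently small $\gamma$ there is a periodic forcing for which the period map of \eqref{eq:zv}, taken modulo translations, has an attracting, forward invariant Lipschitz graph over the ball. On this graph $\sup|A^{-1}h-h_z|<\epsilon$, and the map is
\[
z\mapsto z+\tau\,[\mathcal X(z)+\mathcal Y(z)],\qquad \sup|\mathcal Y|+\operatorname{Lip}\mathcal Y<\epsilon,
\]
for some $A>0$ and $0<\tau<\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a lattice basis in which every vector $(m,n)\in\mathcal K$ has $|m|,|n|\ge3$. A high power of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ provides the change of basis, since its eigenvectors have irrational slopes. Put $\vec a=(1,0)$, $\vec b=(0,1)$ and $\vec c=(1,1)$.

\emph{Reference modes.} We begin with three 1:2 interactions (cf.\ \cite{agh}):
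\begin{align*}
\dot Z_{\vec k}&=Z_{\vec k}-Z_{2\vec k}\overline Z_{\vec k}&&(\vec k=\vec a,\vec b,\vec c),\\
\dot Z_{2\vec k}&=3(Z_{\vec k}^2-Z_{2\vec k})&&(\vec k=\vec a,\vec b),\\
\dot Z_{2\vec c}&=3(2Z_{\vec c}^2+Z_{2\vec a}Z_{2\vec b}-Z_{2\vec c}).
\end{align*}
They have the equilibrium
\[
Z_{\vec a}=Z_{\vec b}=Z_{2\vec a}=Z_{2\vec b}=1,\qquad Z_{\vec c}=i,\qquad Z_{2\vec c}=-1 .
\]
The Jacobian is block triangular, with diagonal blocks
\[
\begin{pmatrix}0&-1\\6&-3\end{pmatrix},\quad
\begin{pmatrix}2&-1\\6&-3\end{pmatrix},\quad
\begin{pmatrix}2&-1\\12&-3\end{pmatrix},\quad
\begin{pmatrix}0&1\\-12&-3\end{pmatrix}.
\]
The first two act on the real and imaginary parts of $(Z_{\vec k},Z_{2\vec k})$, for each of $\vec k=\vec a,\vec b$. The last two act on $(\re Z_{\vec c},\im Z_{2\vec c})$ and $(\im Z_{\vec c},\re Z_{2\vec c})$. The second block has eigenvalues $-1$ and $0$, the latter due to translation. The other blocks are stable.

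\emph{Gates.} A gate is an equation
\[
\dot Z_{\vec k_1+\vec k_2}=Z_{\vec k_1}Z_{\vec k_2}-Z_{\vec k_1+\vec k_2}
\]
for a mode not previously used. It adds only eigenvalues $-1$, and at equilibrium it multiplies its inputs. Starting from the reference modes, gates supply the constants
\[
Z_{(m,0)}=Z_{(0,n)}=1,\qquad Z_{(m,1)}=i
\]
for any finite set of nonzero $m,n$.

Regard the amplitudes $z$ on $\mathcal K$ as fixed inputs, and say that a mode \emph{carries} its equilibrium value. A value carried at $(m,n)$ with $|n|\ge2$ can be copied, by multiplication with the constants $1$, to $(M,n)$ and then to $(M,n')$ for any $|n'|\ge2$. For large $M$ these modes are unused, and they are never needed as constants. Two values can be multiplied by copying them to $(M,2)$ and $(M',2)$, with $M'\gg M$, and placing a gate at $(M+M',4)$.

The values $z_{\vec k}$ and $\bar z_{\vec k}$ are carried on $\mathcal K$, and $1$ is carried at $(0,2)$. Hence every monomial $\psi(z,\bar z)$ can be carried.

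Now let $(m,n)\in\mathcal K$. To add a real multiple of $\psi$ to its equation, copy $\psi$ to $(M,n)$ and use the term $Z_{(M,n)}Z_{(m-M,0)}$. To add a real multiple of $i\psi$, copy $\psi$ to $(M,n-1)$ and use $Z_{(M,n-1)}Z_{(m-M,1)}$. In this way $\dot z$ can be made to equal any polynomial vector field when the auxiliary modes are at equilibrium.

\emph{Proof of (a).} Take $\dot z=-z+z^*$, where the linear term is a growth rate and the constants $z^*$ are supplied as above. The Jacobian is block triangular, and is stable apart from the two translations. An asymmetric pattern might still drift under the error term in \eqref{eq:map}. To prevent this, add $d_1Z_{\vec c}\overline Z_{\vec b}$ to $\dot Z_{\vec a}$ and $d_2Z_{\vec c}\overline Z_{\vec a}$ to $\dot Z_{\vec b}$, with $d_1,d_2$ real.

At the equilibrium these terms equal $id_1$ and $id_2$. The left null vectors of the Jacobian are $(3,-1)$ on $(\im Z_{\vec k},\im Z_{2\vec k})$ for $\vec k=\vec a,\vec b$. So the derivative of $\mathcal N$ with respect to $(Z,d_1,d_2)$ is onto. The implicit function theorem gives $d_1,d_2=O(\eta)$ for which \eqref{eq:map} has a fixed point within $O(\eta)$ of the equilibrium, and this fixed point is stable. Rescaling the auxiliary amplitudes beforehand gives the estimate for $h$.

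\emph{Proof of (b).} By $C^1$ approximation we may assume that $\mathcal X$ is a polynomial. Build the network for the field $\varepsilon_1\mathcal X$, with $\varepsilon_1$ small. Factor out translations by keeping $Z_{\vec a}$ and $Z_{\vec b}$ real and positive.

Let $y$ be the deviation of the auxiliary modes from their equilibrium values at the current $z$, with the deviations at $\vec a,\vec b,2\vec a,2\vec b$ divided by $\varepsilon_1$. Those four modes evolve autonomously and determine the velocity of the moving frame, which is thus $O(\varepsilon_1|y|)$. The network becomes
\[
\dot z=\varepsilon_1[\mathcal X(z)+O(|y|)],\qquad \dot y=L(z)y+O(|y|^2)+O(\varepsilon_1),
\]
with smooth error terms. The matrix $L(z)$ is block triangular, with constant stable diagonal blocks. Hence there are an inner product and a $c_0>0$ such that $y\cdot L(z)y\le-2c_0|y|^2$ throughout the ball.

We use the following theorem \cite[Theorem XII.3.1]{hlw}. Let $(z,y)\mapsto(z+g_1(z,y),g_2(z,y))$ map $\mathbb R^d\times Y$ to itself, where $Y$ is closed and bounded. Let $L_{11},L_{12}$ be Lipschitz constants of $g_1$ in $z$ and $y$, and let $L_{21},L_{22}$ be those of $g_2$. If
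\[
L_{11}+L_{22}+2\sqrt{L_{12}L_{21}}<1,
\]
then there is an attracting invariant graph $y(z)$, with Lipschitz constant at most $2L_{21}/(1-L_{11}-L_{22})$.

Take $Y=\{|y|\le c_1\varepsilon_1\}$ with $c_1$ large, and take $\eta$ small after fixing $\varepsilon_1$. Extend $g_1$ and $g_2$ in \eqref{eq:map} to all $z$ by evaluating them at the nearest point of the ball. Then $g_2$ takes values in $Y$, and
\[
L_{11},L_{12},L_{21}=O(\varepsilon_1\eta T),\qquad L_{22}\le1-c_0\eta T .
\]
For small $\varepsilon_1$ the theorem gives a graph whose height and Lipschitz constant are $O(\varepsilon_1)$. On it the map has the stated form, with $\tau=\varepsilon_1\eta T$ and $\mathcal Y=O(\varepsilon_1)$ in the Lipschitz norm. Since $\mathcal X$ points inward, orbits starting over the ball remain there, so the extension plays no role. The estimate for $h$ follows as in (a).
\end{proof}

Part (a) applies to any continuous shape on a compact region of the plane. Choose a generic lattice whose spatial cell contains the region in its interior, extend the shape periodically with zero mean, and approximate it uniformly by some $h_{z^*}$. Once in each forcing period, the stable wave displays a vertically scaled copy of that shape, to any prescribed relative accuracy.

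\section{Conclusions}\label{sec:conc}

We have shown that the sum and difference frequency resonances identified in \cite{ts} are enough to control every three-wave interaction of weakly damped Faraday waves. A single coupling frequency acts on the waves of a triad in fixed proportions. Three frequencies act independently, and can even make the coupling one-way, so that two waves drive a third without responding to it. Formulas \eqref{eq:W} and \eqref{eq:alpha} give the required forcing amplitudes explicitly at leading order, for triads of any shape.

One-way couplings make the stability problem triangular, and this allowed us to stabilize arbitrary patterns and realize arbitrary dynamics. For SL-I patterns, the choice between superhexagons and supertriangles normally depends on a coefficient of fifth or higher order. In our construction it is made by the sign of one quadratic coefficient, acting through the integer triangle \eqref{eq:eis}.

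The results are asymptotic. The forcing has many components and a long period, the waves are small, and we have not estimated how small $\gamma$ or the amplitude must be. In particular, we do not decide which SL-I variety is stable in the two-frequency example of \cite{ts}. The linear statement in Theorem~\ref{th:main} covers the whole plane, but nonlinear stability is local and refers to a prescribed periodic domain. For the Navier--Stokes equations, the remaining step toward Theorems~\ref{th:sl} and~\ref{th:any} is a justification of the reduction \eqref{eq:map}. That reduction is customary \cite{cv,sr}, but we have not proved it.

\appendix

\section{Proof of Lemma~\ref{lem:gen}}\label{app:gen}

Each $\Omega_j$ is analytic in $\Gamma>0$. Continuation around $\Gamma=-1/q_j^2$ reverses its sign and leaves the others unchanged. Hence no nontrivial integer combination of the $\Omega_j$ vanishes identically, and each has at most countably many zeros. It remains to show that no $W_S$ vanishes identically.

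If $k_1=k_2=k_3$, then $e_i=\frac12$ and $W_S=-3k_1/2$.

If $k_1=k_2\ne k_3$, then $\nu_1=\nu_2$ and $e_3>0$. As $\Gamma\to-1/k_3^2$ we have $\nu_3\to0$, while $\nu_1$ has a nonzero limit. So $SW_S\sim-2k_1e_3\nu_1^2/\nu_3$ is unbounded.

If the sides are distinct, let $k_3$ be the longest. Then $e_3>e_1,e_2\ge0$. Suppose that $W_S\equiv0$. By continuation, the polynomial
\[
\sum_ik_iV_i\prod_{l\ne i}(2\nu_l-S)
\]
vanishes for all $\Gamma$ and all choices of signs. At $\Gamma=-1/k_3^2$ we have $\nu_3=0$, while $\nu_1,\nu_2$ are real and nonzero. There the polynomial equals $(\nu_1-\nu_2)(\nu_1M_1+\nu_2M_2)$, where
\begin{align*}
M_1&=e_3(k_1\nu_2^2-k_2\nu_1^2)-k_3[e_2\nu_1^2+(e_3-e_2)\nu_2^2],\\
M_2&=e_3(k_1\nu_2^2-k_2\nu_1^2)+k_3[(e_3-e_1)\nu_1^2+e_1\nu_2^2].
\end{align*}
Both square brackets are positive, so $M_2>M_1$. If $|\nu_1|\ne|\nu_2|$, vanishing for both signs of $\nu_2$ forces $M_1=M_2=0$. If $|\nu_1|=|\nu_2|$, the choice $\nu_2=-\nu_1$ forces $M_1=M_2$. Either case is a contradiction. \qed

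\section{The Navier--Stokes kernel}\label{app:ns}

Let $\vec v=(\vec v_H,v_z)$ be the velocity and $\pi$ the deviation from hydrostatic pressure. The corresponding stress is $\mathsf T=-\pi I+\frac\gamma2(\nabla\vec v+\nabla\vec v^{\mathsf T})$. In the fluid $z<h$,
\[
\partial_t\vec v+(\vec v\cdot\nabla)\vec v=\nabla\cdot\mathsf T,\qquad\nabla\cdot\vec v=0,
\]
with decay as $z\to-\infty$. On $z=h$, with $\vec n=(-\nabla h,1)$,
\[
\partial_th=\vec v\cdot\vec n,\qquad
\mathsf T\vec n=\big[-(1-f)h+\Gamma\nabla\cdot(\nabla h/|\vec n|)\big]\vec n .
\]
Expanding about $z=0$ through second order gives $\partial_t\vec v-\nabla\cdot\mathsf T=\vec g$ in $z<0$, and
\[
\partial_th-v_z=\chi_1,\qquad \mathsf T_{Hz}=\boldsymbol\chi_2,\qquad \mathsf T_{zz}+(1-f-\Gamma\nabla^2)h=\chi_3
\]
on $z=0$. The sources are evaluated on first-order fields:
\begin{gather*}
\vec g=-(\vec v\cdot\nabla)\vec v,\qquad \chi_1=-\nabla\cdot(h\vec v_H),\\
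\boldsymbol\chi_2=-h\,\partial_z\mathsf T_{Hz}+(\mathsf T_{HH}-\mathsf T_{zz}I)\nabla h,\qquad
\chi_3=-h\,\partial_z\mathsf T_{zz}.
\end{gather*}

For fields proportional to $e^{i\vec k\cdot\vec x+st}$, the homogeneous Stokes solution with unit normal velocity and no tangential stress at $z=0$ is
\[
\vec U_{\vec k,s}=\Big(\frac{i\vec k}{k^2}Y',\,Y\Big),\qquad
Y=e^{kz}+\frac{2(e^{kz}-e^{k\sigma z})}{\sigma^2-1},\qquad \pi=-\frac{s+\delta}ke^{kz}.
\]
The singularity at $\sigma=1$ is removable. The normal stress at $z=0$ is $(s+\delta\varphi)/k$. A harmonic of $h$ with unit amplitude has first-order velocity $s\vec U_{\vec k,s}$.

Take the scalar product of the momentum equation with $\vec U=\vec U_{-\vec k,s}$ and integrate by parts twice. This gives
\[
\mathsf T_{zz}(0)+\boldsymbol\chi_2\cdot\vec U_H(0)+\int_{-\infty}^0\vec g\cdot\vec U\,dz=\frac{s+\delta\varphi}k\,v_z(0).
\]
Inserting the other two boundary conditions, we obtain for each harmonic
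\begin{equation}\label{eq:nsV}
\frac Dkh-fh=\chi_3+\boldsymbol\chi_2\cdot\vec U_H(0)+\int_{-\infty}^0\vec g\cdot\vec U\,dz+\frac{s+\delta\varphi}k\chi_1 .
\end{equation}
This is \eqref{eq:scalar}, and $V(s_1,s_2)$ is the part of the right side that is bilinear in two unit harmonics. A linear solution with $h\equiv0$ loses energy monotonically, so the scalar equation detects every Floquet solution with $\re\lambda\ge0$.

For imaginary $s$ we have $\re\sigma\ge\max(1,|\sigma|/\sqrt2)$. Hence $Y,Y',Y''$ are bounded by a constant times $e^{kz/2}$, uniformly in $\sigma$, and $Y'''(0)=O(|\sigma|)$. The third derivative occurs only in $\boldsymbol\chi_2$, where it is multiplied by $\gamma$, and $\gamma|\sigma|=O(\sqrt{\gamma(1+|s|)})$. This proves \eqref{eq:V1}.

If $s$ stays away from zero, then $|\sigma|\to\infty$ as $\gamma\to0$. The functions $Y,Y'$ converge uniformly to $e^{kz},ke^{kz}$, and $Y''\to k^2e^{kz}$ for $z<0$. So dominated convergence applies to the integral in \eqref{eq:nsV}. The pressure cancels from $\boldsymbol\chi_2$, which therefore tends to zero. The limiting fields are irrotational, so the bilinear part of $\vec g$ tends to $-\nabla(\vec v_1\cdot\vec v_2)$. The first, third and fourth terms of \eqref{eq:nsV} thus tend to
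\[
-s_1^2-s_2^2,\qquad-(2-e_3)s_1s_2,\qquad(s_1+s_2)[(1-e_1)s_2+(1-e_2)s_1].
\]
Their sum is \eqref{eq:V2}.

\section{The period map of the Zhang--Vi\~nals equations}\label{app:cm}

The mean of $h$ is conserved, and we set it to zero. The mean of $\Phi$ does not affect the other modes, and we discard it. We work in the Sobolev space $H^3\times H^{5/2}$ on the periodic cell.

Let $\vec p,\vec p_1,\vec p_2$ denote wave vectors of factors $h$, let $\vec q$ be that of $\Phi$, and let $\vec k$ be the total. The quadratic part of $\mathcal F$ has symbol $\vec k\cdot\vec q-kq$. Its modulus is at most $\min(p^2/2,2kq)\le4pq$. The cubic part has the symmetrized symbol
\[
\tfrac12kq\,\big(|\vec q+\vec p_1|+|\vec q+\vec p_2|-k-q\big).
\]
The bracket is at most $2\min(p_1,p_2)$ in modulus. If $q>4\max(p_1,p_2)$ it is also at most $2p_1p_2/q$, being a second difference of the length function. So the symbol is always bounded by $6p_1p_2q$. In $\mathcal G$, the combination $h\nabla^2\Phi+\Dhat(h\Dhat\Phi)$ has symbol $q(|\vec p+\vec q|-q)$, which is bounded by $pq$.

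Thus every nonlinear term except the capillary one costs at most one derivative on each factor. Since $H^{3/2}$ is an algebra in two dimensions, these terms lie in $H^{3/2}$. The capillary term lies in $H^1$. All terms of \eqref{eq:zv} other than $\partial_t-\gamma\nabla^2$ therefore define a continuous polynomial map
\[
H^3\times H^{5/2}\to H^{3/2}\times H^1,
\]
which loses fewer than two derivatives. The system is semilinear parabolic. Its period map is consequently smooth near the flat state, also in the parameters, and has compact linearization \cite[Chapter 3]{henry}.

By Theorem~\ref{th:main}, at $\mu=0$ the spectrum of the linearization consists of a semisimple eigenvalue $1$ of finite multiplicity and a part strictly inside the unit circle. Under this hypothesis the center manifold theorem for maps \cite{iooss,ruelle} gives a locally invariant, locally attracting manifold tangent to the eigenspace. It has any prescribed finite smoothness, also in the parameters, and can be chosen invariant under the symmetries. Because $p_j(0)=1$, the critical Fourier coefficients of $h$ are coordinates on it. The reduced map has linear part $e^{\mu_jT}$, and at $\mu=0$ its quadratic part is $T$ times that of \eqref{eq:net}. Rescaling gives \eqref{eq:map}.

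\end{document}
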